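\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\hM}{\widehat M}
\newcommand{\cg}{{\langle g\rangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Delocalized $L^2$-Invariants by Elementary Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott computed the delocalized $L^2$-invariants of a closed hyperbolic manifold
and deduced that, in odd dimensions, they determine the marked length spectrum.
We derive his theorem from a linear change of variable and the heat equation on
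the real line, without representation theory. One clause, on the eta invariant
in dimensions $1$ mod $4$, has to be corrected. We also give a direct proof of
his convergence and invariance results in the presence of a spectral gap.
\end{abstract}
\maketitle

\section{Introduction}

Each nontrivial conjugacy class $\cg$ in the fundamental group of a closed
hyperbolic manifold is represented by one closed geodesic. Lott \cite{Lott}
attached to such a class delocalized versions of the $L^2$-Betti numbers, the
$L^2$-analytic torsion and the $L^2$-eta invariant. His main theorem
\cite[Proposition 11]{Lott} evaluates all three and shows that the torsion
determines the lengths of the geodesics.

The work lies in computing the sum of a heat kernel over $\cg$. Lott takes the
answer from Fried \cite{Fried} and Millson \cite{Millson}. The usual derivation
of their formulas expresses an orbital integral in terms of principal series
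characters, as in Wallach's form of the Selberg trace formula \cite{Wallach}.
One then decomposes the forms under the isotropy group, identifies the Laplacian
with the Casimir operator, and finds the action of the Casimir and signature
operators on each principal series. A second route uses Bismut's hypoelliptic
Laplacian \cite{Bismut}; see \cite{Shen} for the torsion and \cite{Li} for recent
work on eta invariants. Both routes extend to general locally symmetric spaces.

In constant curvature much less is needed. We write the heat kernel as a matrix
in the standard coframe of the upper half-space. A linear substitution turns its
sum over $\cg$ into its integral over a horosphere. That integral solves a heat
equation on $\R$ whose coefficients are constant diagonal matrices, so it is an
explicit Gaussian. All three invariants are read off from this one matrix. The
only analytic input beyond calculus is a rough off-diagonal bound for the heat
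kernel.

The ingredients have classical sources. The substitution is the descent of
Selberg \cite{Selberg} and Harish-Chandra, written in coordinates. The
horospherical integral is the Abel transform, which Pedon \cite{Pedon} studied
on forms by group-theoretic means, and Donnelly \cite{Donnelly} used separation
of variables to find the spectrum on forms. The saving here comes from computing
the whole matrix-valued transform directly from the heat equation. We never
decompose it into representations, and never invert it.

Lott's other principal claim is that the invariants are often well-defined and
topological. Its hardest case is that of a Gromov-hyperbolic group and an
operator with a spectral gap \cite[Propositions 9 and 10]{Lott}. His proof uses
pseudodifferential operators over a holomorphically closed subalgebra of
$C_r^*(\Gamma)$ to which the conjugacy class traces extend. As explained in
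\cite{CWXY}, the proof was complete only after Puschnigg \cite{Puschnigg}
constructed such an algebra. We replace both the algebra and the calculus by one
convolution inequality and one power series. From Puschnigg's work we keep the
rapid decay inequality and the idea of rotating a word until it becomes short.
We do not revisit the results of \cite{Lott} on finite conjugacy classes and
mapping tori.

Section \ref{defs} contains the statements. The main theorem is proved in Section
\ref{first} and the results on spectral gaps, independently, in Section
\ref{second}. Section \ref{examples} shows why one clause of the original theorem
must be corrected.

\section{Definitions and Statements of Results}\label{defs}

Let $\hM$ be a connected normal cover of a closed connected oriented Riemannian
manifold $M$. Let $\Gamma$ be its group of deck transformations and $\F$ a
bounded fundamental domain. All operators act on $\hM$, and all differential
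operators are lifted from $M$.

Let $L$ be the Laplacian $\Delta_p$ on $p$-forms or the square of a self-adjoint
Dirac-type operator $D$. We use the standard finite propagation speed estimate
\cite[Section 1]{CGT}: given $\epsilon>0$ and $j\ge0$, there is a $C$ such that
for all $t>0$,
\begin{equation}\label{heat}
|\nabla_z^j\, e^{-tL}(z,w)|\le C\,(1+t^{-C})
\exp\Big(-\frac{\max(\dist(z,w)-\epsilon,0)^2}{Ct}\Big).
\end{equation}
The constant is uniform over compact smooth families of metrics. Balls in $\hM$
grow at most exponentially, so for fixed $t$ this estimate gives the absolute
convergence of the spatial sums and integrals below.

Fix $g\ne e$ in $\Gamma$. For a $\Gamma$-invariant operator $K$ with rapidly
decreasing smooth kernel, put
\[
\Tr_\cg(K)=\sum_{\gamma\in\cg}\int_\F\tr\big(\gamma^*K(\gamma z,z)\big)\,dz,
\]
where $\gamma^*$ pulls the fiber over $\gamma z$ back to the fiber over $z$.

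\begin{definition}[\cite{Lott}]
Put $\T_\cg(t)=\sum_p(-1)^p\,p\,\Tr_\cg(e^{-t\Delta_p})$. Subject to convergence,
\begin{align*}
b_{p,\cg}(M)&=\lim_{t\to\infty}\Tr_\cg(e^{-t\Delta_p}),\\
\T_\cg(M)&=-\int_0^\infty\big(\T_\cg(t)-(1-e^{-t})\T_\cg(\infty)\big)\frac{dt}t,\\
\eta_\cg(M)&=\frac2{\sqrt\pi}\int_0^\infty\Tr_\cg(De^{-s^2D^2})\,ds.
\end{align*}
\end{definition}

Now let $M$ be hyperbolic and $\Gamma=\pi_1(M)$. Write $\dim M=2n+1\ge2$, so that
$n$ is a half-integer when the dimension is even. The element $g$ translates
along an axis. Hence there are positively oriented coordinates
$(u,x)\in\R\times\R^{2n}$ on $\hM=\Hy$ in which
\begin{equation}\label{coords}
ds^2=du^2+e^{2u}|dx|^2,\qquad g(u,x)=(u+l,\,e^{-l}mx),\qquad l>0,\ m\in SO(2n).
\end{equation}
This is the upper half-space with height $e^{-u}$. The closed geodesic of $\cg$
has length $l$, and $m$ is the parallel transport of normal vectors around it,
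taken from $gz$ back to $z$. Let $k$ be the multiplicity of the geodesic. The
centralizer of $g$ in $\Gamma$ is infinite cyclic, with a generator that shifts
$u$ by $l/k$. Let $\sigma_j(m)$ denote the action of $m$ on $\Lambda^j(\R^{2n})$.

When $n$ is an integer, rotate the $x$-coordinates so that $m$ consists of the
blocks
$\left(\begin{smallmatrix}\cos\theta_j&-\sin\theta_j\\
\sin\theta_j&\cos\theta_j\end{smallmatrix}\right)$, $1\le j\le n$.
With $\mu_j=e^{(l+i\theta_j)/2}$, we have
\begin{equation}\label{det}
e^{nl}\det(I-e^{-l}m)=\prod_j(2\cosh l-2\cos\theta_j)=\prod_j|\mu_j-\mu_j^{-1}|^2.
\end{equation}
The tangential signature operator \cite{APS} acts on forms of even degree by
\begin{equation}\label{D}
D=i^{n+1}(-1)^{p+1}(*d-d*)\quad\text{on $2p$-forms},
\end{equation}
and $D^2=\Delta$. Our choices of orientation, and of $m$ rather than $m^{-1}$,
affect only the sign in (\ref{eta}) below.

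The main theorem is as follows.

\begin{proposition}\label{main}
Let $M$ be a closed oriented hyperbolic manifold and let $g\in\pi_1(M)$ be
nontrivial. Then $b_{p,\cg}(M)=0$ for every $p$.

If $\dim M=2n+1$ is odd and $D$ is given by (\ref{D}), then the integrals defining
the torsion and the eta invariant converge absolutely, and
\begin{align}
\T_\cg(M)&=\frac{e^{-nl}}{k\det(I-e^{-l}m)}
\sum_{j=0}^{2n}(-1)^je^{-l|n-j|}\Tr\sigma_j(m),\label{torsion}\\
\eta_\cg(M)&=\frac{(2i)^{n+1}}{2\pi k}
\prod_{j=1}^n\frac{\sin\theta_j}{|\mu_j-\mu_j^{-1}|^2}.\label{eta}
\end{align}
The torsion determines the marked length spectrum, by
\begin{equation}\label{length}
l=-\frac1n\limsup_{r\to\infty}\frac1r\log|\T_{\langle g^r\rangle}(M)|.
\end{equation}
For $n=1$,
\begin{equation}\label{three}
\T_\cg(M)-i\pi\eta_\cg(M)=\frac2k\,\frac1{1-\mu_1^2}.
\end{equation}
\end{proposition}

In \cite{Lott}, formula (\ref{eta}) is stated for odd $n$, and $\eta_\cg(M)$ is
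said to vanish for even $n$. For even $n$, (\ref{eta}) shows that the real part
vanishes. The imaginary part in general does not; see Section \ref{examples}.

Return to a general cover, and say that an operator has a \emph{gap} if $0$ is
isolated in, or absent from, its $L^2$-spectrum.

\begin{proposition}\label{gap}
Let $\Gamma$ be virtually nilpotent or Gromov-hyperbolic, and let $g\ne e$.
\begin{enumerate}
\item If $\Delta_p$ has a gap, then $b_{p,\cg}(M)$ exists and does not depend on
the metric.
\item If a Dirac-type operator $D$ has a gap, then the integral defining
$\eta_\cg(M)$ converges absolutely. For the spin Dirac operator, $\eta_\cg(M)$ is
locally constant on the metrics of positive scalar curvature.
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{main}}\label{first}

Trivialize the exterior bundle of $\Hy$ by the orthonormal coframe
$\omega_0=du$, $\omega_i=e^u\,dx_i$. Kernels then become matrix-valued functions,
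and the volume element is $e^{2nu}du\,dx$. By (\ref{coords}), $g^*$ is a constant
matrix: it fixes $\omega_0$ and acts on the span of
$\omega_1,\dots,\omega_{2n}$ by $m^{-1}$. Put $o=(0,0)$ and
\[
\overline K(u)=\int_{\R^{2n}}K\big((u,x),o\big)\,dx .
\]
We use this for $K=e^{-t\Delta_p}$ and $K=De^{-tD^2}$, which commute with all
orientation-preserving isometries. Since
$\cosh\dist((u,x),o)=\cosh u+e^u|x|^2/2$, estimate (\ref{heat}) shows that the
integrand and its derivatives decay faster than any power of $|x|$, locally
uniformly in $u$.

\begin{lemma}\label{descent}
For these operators,
$\displaystyle\Tr_\cg(K)=\frac{l}{k\det(I-e^{-l}m)}\,\tr\big(g^*\overline K(l)\big)$.
\end{lemma}

\begin{proof}
The term of $\Tr_\cg(K)$ indexed by $\beta^{-1}g\beta$ is the integral of
$\tr(g^*K(gz,z))$ over $\beta\F$. So the whole sum is the integral of this
function over a fundamental domain of the centralizer, which we take to be the
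slab $0\le u<l/k$. Given $z=(u,x)$, the isometry
$(v,y)\mapsto(v-u,e^u(y-x))$ preserves the coframe and sends $z$ to $o$. Thus
\[
\Tr_\cg(K)=\int_0^{l/k}\!\int_{\R^{2n}}
\tr\Big(g^*K\big((l,\,e^u(e^{-l}m-I)x),\,o\big)\Big)\,e^{2nu}\,dx\,du .
\]
Substitute $y=e^u(e^{-l}m-I)x$, for which $dy=e^{2nu}\det(I-e^{-l}m)\,dx$.
\end{proof}

Let $J$ be the diagonal matrix that multiplies a monomial in the coframe by its
number of factors other than $\omega_0$. Let $h_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$.

\begin{lemma}\label{gaussian}
If $K_t=e^{-t\Delta}$, then $\overline{K_t}(u)=e^{-nu}\,h_t(u)\,e^{-t(J-n)^2}$.
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be exterior multiplication by $\omega_i$ and $\iota_i$ its
adjoint. As $d\omega_0=0$ and $d\omega_i=\omega_0\wedge\omega_i$ for $i\ge1$,
\begin{equation}\label{d}
\begin{aligned}
d&=\varepsilon_0(\partial_u+J)+e^{-u}\textstyle\sum_{i\ge1}\varepsilon_i\partial_{x_i},\\
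d^*&=-\iota_0(\partial_u+2n-J)-e^{-u}\textstyle\sum_{i\ge1}\iota_i\partial_{x_i}.
\end{aligned}
\end{equation}
The matrix $J$ commutes with $\varepsilon_0$ and $\iota_0$. So on forms whose
coefficients do not depend on $x$,
\begin{equation}\label{line}
\Delta=-(\partial_u+J)(\partial_u+2n-J)=-(\partial_u+n)^2+(J-n)^2 .
\end{equation}
The Fourier transform of $e^{nu}\overline{K_t}(u)$ is
\[
F_t(\xi)=\int_\Hy e^{-(n+i\xi)u}\,K_t(z,o)\,dz .
\]
Since $|u|\le\dist(z,o)$, estimate (\ref{heat}) allows us to differentiate in $t$
and to move $\Delta$ onto the exponential by integration by parts. By
(\ref{line}),
\[
\partial_tF_t(\xi)=-\big(\xi^2+(J-n)^2\big)F_t(\xi).
\]
To find the initial value, split the integral with a compactly supported cutoff
equal to $1$ near $o$. As $t\to0$, the inner part tends to $I$ by the initial
condition for the heat kernel, and the outer part tends to $0$ by (\ref{heat}).
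Hence $F_t(\xi)=e^{-t\xi^2}e^{-t(J-n)^2}$, which is the Fourier transform of
$h_t(u)e^{-t(J-n)^2}$.
\end{proof}

\subsection*{The Betti numbers and the torsion}
A $p$-form is uniquely $\alpha+\omega_0\wedge\alpha'$, with $\alpha$ and $\alpha'$
free of $\omega_0$. As $\Tr\sigma_j(m^{-1})=\Tr\sigma_j(m)$, the two lemmas give
$\Tr_\cg(e^{-t\Delta_p})=G_p(t)+G_{p-1}(t)$, where $G_{-1}=G_{2n+1}=0$ and
\[
G_j(t)=\frac{l\,e^{-nl}\,\Tr\sigma_j(m)}{k\det(I-e^{-l}m)}\;h_t(l)\,e^{-t(n-j)^2},
\qquad 0\le j\le 2n .
\]
Each $G_j(t)$ is $O(t^{-1/2})$, so $b_{p,\cg}(M)=0$ in every dimension.

From now on $n$ is an integer. We have $\T_\cg(\infty)=0$ and
$\T_\cg(t)=-\sum_j(-1)^jG_j(t)$. Absolute convergence and (\ref{torsion}) follow
from the classical integral
\[
\int_0^\infty h_t(l)\,e^{-c^2t}\,\frac{dt}t=\frac{e^{-cl}}l,\qquad c\ge0 .
\]

\subsection*{The length spectrum}
Passing from $g$ to $g^r$ replaces $(k,l,m)$ by $(rk,rl,m^r)$. So (\ref{torsion})
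gives
\[
rk\,e^{nrl}\,\T_{\langle g^r\rangle}(M)=(-1)^n\Tr\sigma_n(m^r)+O(e^{-rl}).
\]
The right side is bounded. Since $SO(2n)$ is a compact group, $m^r\to I$ along
some sequence $r\to\infty$, and there the right side tends to
$(-1)^n\binom{2n}n\ne0$. This proves (\ref{length}).

\subsection*{The eta invariant}
By (\ref{d}), the coefficients of $D$ do not depend on $x$. Let $D_0$ be obtained
from $D$ by deleting the $x$-derivatives. These integrate to zero over $\R^{2n}$,
so $\overline{DK_t}=D_0\overline{K_t}$ on even forms.

Let $\star$ be the Hodge star of $\R^{2n}$, let $\alpha$ be a monomial of degree
$j$ in $\omega_1,\dots,\omega_{2n}$, and let $f=f(u)$. Then
$*(\omega_0\wedge\alpha)=\star\alpha$ and $*\alpha=\pm\,\omega_0\wedge\star\alpha$,
so (\ref{d}) gives
\begin{align*}
(*d-d*)(f\alpha)&=(f'+jf)\,{\star\alpha}&&(j\text{ even}),\\
(*d-d*)(f\omega_0\wedge\alpha)&=-(f'+(2n-j)f)\,\omega_0\wedge\star\alpha&&(j\text{ odd}).
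\end{align*}
Thus $D_0$ takes the eigenspace $J=j$ to the eigenspace $J=2n-j$, whereas $g^*$
and $\overline{K_t}$ preserve each eigenspace. Only $J=n$ contributes to the
trace. The even forms with $J=n$ are a copy of $\Lambda^n(\R^{2n})\otimes\mathbb C$,
and on it (\ref{D}) reads
\[
D_0=c_n\,{\star}\,(\partial_u+n),\qquad
c_n=1\ \ (n\text{ odd}),\qquad c_n=-i\ \ (n\text{ even}).
\]
By Lemma \ref{gaussian},
\begin{equation}\label{oddtrace}
\tr\big(g^*\overline{DK_t}(l)\big)=c_n\,e^{-nl}\,h_t'(l)\,\tr\big(\sigma_n(m^{-1})\,\star\big).
\end{equation}

Grade forms by their degrees $(j_1,\dots,j_n)$ in the $n$ coordinate planes of
$m$. The rotation preserves these degrees and $\star$ replaces each $j_a$ by
$2-j_a$. So only $(1,\dots,1)$ contributes to the last trace. That summand is the
tensor product of the planes, and on it $\star$ is $(-1)^{n(n-1)/2}$ times the
tensor product of the rotations by $\pi/2$. Hence the trace is
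$(-1)^{n(n-1)/2}\prod_j2\cos(\pi/2-\theta_j)$. For either parity of $n$ we have
$c_n(-1)^{n(n-1)/2}=i^{n-1}$. Lemma \ref{descent}, (\ref{det}) and
(\ref{oddtrace}) now give
\[
\Tr_\cg(De^{-tD^2})=\frac{2^n\,i^{n-1}\,l\,h_t'(l)}{k}
\prod_j\frac{\sin\theta_j}{|\mu_j-\mu_j^{-1}|^2}.
\]
Absolute convergence and (\ref{eta}) follow from
\[
\frac2{\sqrt\pi}\int_0^\infty h'_{s^2}(l)\,ds
=-\frac l{2\pi}\int_0^\infty e^{-l^2/4s^2}\,\frac{ds}{s^3}=-\frac1{\pi l}.
\]

Finally, for $n=1$, equations (\ref{det}), (\ref{torsion}) and (\ref{eta}) give
\[
\T_\cg(M)-i\pi\eta_\cg(M)
=\frac{2(e^{-l}-\cos\theta_1+i\sin\theta_1)}{k\,|\mu_1-\mu_1^{-1}|^2}
=\frac2k\,\frac{1-\overline\mu_1^{\,2}}{|1-\mu_1^2|^2},
\]
which is (\ref{three}). \qed

\section{Proof of Proposition \ref{gap}}\label{second}

Fix a word length $|\cdot|$ on $\Gamma$. For $f:\Gamma\to[0,\infty)$, put
$W_A(f)=\sum_\gamma e^{A|\gamma|}f(\gamma)$. Let $\|f\|_*$ be the $\ell^1$-norm if
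$\Gamma$ is virtually nilpotent, and otherwise the norm of convolution by $f$ on
$\ell^2(\Gamma)$. In both cases $\|f\|_*\le\|f\|_1$, and there is a $C$ such that
\begin{equation}\label{RD}
\|f\|_*\le CR^C\|f\|_2\quad\text{if $f$ is supported in the ball of radius $R\ge1$.}
\end{equation}
In the first case this follows from polynomial growth and the Cauchy--Schwarz
inequality. For hyperbolic groups it is the rapid decay inequality of Jolissaint
and de la Harpe \cite{Jolissaint,Harpe}. It does not by itself control sums over
conjugacy classes, which can grow exponentially. The next lemma does so for long
products.

\begin{lemma}\label{product}
For each conjugacy class $\mathcal C$ there is an $A>0$ such that, for all $N\ge2$
and all nonnegative $f_1,\dots,f_N\in\ell^1(\Gamma)$,
\[
\sum_{\gamma\in\mathcal C}(f_1*\dots*f_N)(\gamma)\le
AN^A\sum_{i=1}^NW_A(f_i)\prod_{j\ne i}\|f_j\|_* .
\]
\end{lemma}

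\begin{proof}
For the $\ell^1$-norm this is clear. So assume that geodesic triangles in the
Cayley graph are $\delta$-slim. Fix $c\in\mathcal C$ and put $r=2\delta+|c|$.

Let $\gamma=wcw^{-1}$. We first find a point $y$ on a geodesic $[e,\gamma]$ with
$\dist(y,\gamma y)\le5r$. Let $P$ be a geodesic from $e$ to $w$. The quadrilateral
with vertices $e,w,\gamma w,\gamma$ is $2\delta$-slim, and $\dist(w,\gamma w)=|c|$.
So $[e,\gamma]$ is covered by the closed $r$-neighborhoods of $P$ and $\gamma P$,
and it meets both. By connectedness, some $y\in[e,\gamma]$ is within $r$ of both
$q$ and $\gamma q'$, where $q,q'\in P$. Then
\[
\dist(q,q')=|\dist(q,w)-\dist(\gamma q',\gamma w)|\le2r+|c|\le3r,
\]
and the path $y,\gamma q',\gamma q,\gamma y$ has length at most $5r$.

Now let $\gamma=\gamma_1\cdots\gamma_N$ and put $x_i=\gamma_1\cdots\gamma_i$.
Repeatedly bisecting the polygon $x_0,\dots,x_N$ shows that $y$ is within
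$\delta\lceil\log_2N\rceil$ of some side $[x_{i-1},x_i]$. For this $i$,
\[
|x_i^{-1}\gamma x_i|=\dist(x_i,\gamma x_i)\le5r+2\delta\lceil\log_2N\rceil+2|\gamma_i| .
\]
But $x_i^{-1}\gamma x_i=\beta\gamma_i$, where
$\beta=\gamma_{i+1}\cdots\gamma_N\gamma_1\cdots\gamma_{i-1}$. So $\beta$ lies in the
ball about $e$ of radius $5r+2\delta\lceil\log_2N\rceil+3|\gamma_i|$. For suitable
$A$ this ball has at most $AN^Ae^{A|\gamma_i|}$ elements. For fixed $i$ and $\beta$,
the sum of $\prod_{j\ne i}f_j(\gamma_j)$ over all factorizations of $\beta$ is
\[
(f_{i+1}*\dots*f_N*f_1*\dots*f_{i-1})(\beta)\le\prod_{j\ne i}\|f_j\|_* .
\]
Sum over $\beta$, $\gamma_i$ and $i$.
\end{proof}

\begin{lemma}\label{decay}
Suppose that the spectrum of $L$ lies in $\{0\}\cup[\lambda,\infty)$, with
$\lambda>0$. Let $Q$ be a differential operator that annihilates the $L^2$-kernel
of $L$. Then $\Tr_\cg(Qe^{-tL})$ decays exponentially as $t\to\infty$. The decay is
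uniform over compact smooth families with a common $\lambda$.
\end{lemma}

\begin{proof}
For an invariant operator $K$, let $[K](\gamma)$ be the Hilbert--Schmidt norm of
the block $1_\F K1_{\gamma\F}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{blocks}
[KK']\le[K]*[K'],\qquad
|\Tr_\cg(KK')|\le\sum_{\gamma\in\langle g^{-1}\rangle}([K]*[K'])(\gamma),
\end{equation}
and the second bound holds term by term.

For $T\ge1$ put $a=e^{-TL}$ and $b=a-a^2$. Since $b$ vanishes on $\Ker L$,
\[
\|[b]\|_2=\|1_\F\,b\|_{HS}\le\|1_\F\,e^{-L}\|_{HS}\;e^{-(T-1)\lambda}.
\]
As $\Gamma$ is quasi-isometric to $\hM$, (\ref{heat}) bounds
$\sum_{|\gamma|>T^2}[b](\gamma)$ by $C\sum_{R>T^2}e^{CR-R^2/(CT)}$, which tends to $0$
as $T\to\infty$. Applying (\ref{RD}) on the ball of radius $T^2$, we get
$\|[b]\|_*\to0$. Fix $T$ so that $\|[b]\|_*\le1/8$ and $e^{-\lambda T}\le1/2$.

We recover $a$ from $b$ with the series familiar from the lifting of idempotents,
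\[
\psi(x)=\tfrac12\big(1-\sqrt{1-4x}\big)=x+x^2+2x^3+5x^4+\cdots,\qquad|x|\le\tfrac14 .
\]
It satisfies $\psi(y-y^2)=y$ for $0\le y\le1/2$. Therefore $a=\psi(b)$ on
$(\Ker L)^\perp$. For an integer $q\ge1$ write $\psi(x)^q=\sum_{j\ge1}c_{qj}x^j$. Then
\begin{equation}\label{catalan}
c_{qj}\ge0,\qquad\sum_jc_{qj}4^{-j}=\psi(1/4)^q=2^{-q}.
\end{equation}

Write $t=qT+\tau$ with $1\le\tau\le T+1$, and put $S=Qe^{-\tau L}$. Since $S$
vanishes on $\Ker L$,
\[
Qe^{-tL}=Sa^q=S\Big(\sum_{j\ge1}c_{qj}b^{j-1}\Big)b=\sum_{j\ge1}c_{qj}\,Sb^j .
\]
The series in parentheses converges in operator norm. The kernels of $S$ and $b$
have uniformly bounded $L^2$-norms in either variable, so the last series
converges uniformly as a series of kernels. Take $A$ from Lemma \ref{product} for
$\mathcal C=\langle g^{-1}\rangle$. By (\ref{heat}), $W_A([b])$ and $W_A([S])$ are
bounded independently of $t$. So (\ref{blocks}), Lemma \ref{product} and
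(\ref{catalan}) give
\[
|\Tr_\cg(Qe^{-tL})|\le C\sum_jc_{qj}\,(j+1)^{A+1}\,8^{-j}
\le C'\sum_jc_{qj}4^{-j}=C'2^{-q}.
\]
Every choice made above is uniform in a family with a common $\lambda$.
\end{proof}

We also need the usual variation formulas. If the blocks of $K$ have summable
operator norms and those of $K'$ have summable trace norms, then
$\Tr_\cg(KK')=\Tr_\cg(K'K)$. Indeed, the two sides are rearrangements of one
absolutely convergent sum, because $\gamma\gamma'$ is conjugate to
$\gamma'\gamma$. By (\ref{heat}) and $\|e^{-tL}\|\le1$, the operators $e^{-tL}$
satisfy the first condition uniformly for bounded $t\ge0$. For differential
operators $Q$ and $Q'$, the products $(Qe^{-tL/2})(e^{-tL/2}Q')$ satisfy the second,
locally uniformly in $t>0$. We may therefore permute factors cyclically in
Duhamel's formula. With a dot denoting the derivative along a path of metrics
parametrized by $v\in[0,1]$, this gives
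\begin{align}
\partial_v\Tr_\cg(e^{-t\Delta_p})&=-t\Tr_\cg(\dot\Delta_p\,e^{-t\Delta_p}),\label{var1}\\
\partial_v\Tr_\cg(De^{-s^2D^2})&=\Tr_\cg\big(\dot D(1-2s^2D^2)e^{-s^2D^2}\big)
=\partial_s\big(s\Tr_\cg(\dot De^{-s^2D^2})\big).\label{var2}
\end{align}

\subsection*{Part (1)}
By Lemma \ref{decay} with $Q=L=\Delta_p$, the $t$-derivative of
$\Tr_\cg(e^{-t\Delta_p})$ decays exponentially. So $b_{p,\cg}(M)$ exists.

Join the given metric to any other by a segment. The nonzero spectrum of
$\Delta_p$ lies in $[\lambda,\infty)$ exactly when
$\|d\alpha\|\ge\sqrt\lambda\,\dist(\alpha,\Ker d)$ on the $L^2$-domain of $d$ in
degrees $p-1$ and $p$. The $L^2$-norms along the segment are uniformly equivalent,
so one $\lambda>0$ works for all $v$. With $V=*^{-1}\dot*$ we have
$\partial_vd^*=d^*V-Vd^*$. By cyclicity, $\dot\Delta_p$ can be replaced in
(\ref{var1}) by
\[
Q=Vdd^*-dVd^*+d^*Vd-Vd^*d .
\]
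On a complete manifold $L^2$-harmonic forms are closed and coclosed, so $Q$
annihilates them. By Lemma \ref{decay}, (\ref{var1}) tends to $0$ as $t\to\infty$,
uniformly in $v$. Integration in $v$ proves (1).

\subsection*{Part (2)}
The distances $\dist(z,\gamma z)$ with $\gamma\ne e$ have a positive lower bound.
So for any differential operator $Q$, (\ref{heat}) gives
$\Tr_\cg(Qe^{-s^2D^2})\to0$ as $s\to0$. Together with Lemma \ref{decay} for $Q=D$,
this proves absolute convergence.

Along a path of metrics of positive scalar curvature, identify the spinor bundles
smoothly. The Lichnerowicz formula gives $D^2\ge\lambda>0$ uniformly, so Lemma
\ref{decay} applies to $Q=\dot D$. Thus $s\Tr_\cg(\dot De^{-s^2D^2})$ tends to $0$
both as $s\to0$ and as $s\to\infty$, uniformly in $v$. Integrating (\ref{var2}) in
$s$ and $v$ shows that $\eta_\cg(M)$ has the same value at both ends of the path.
\qed

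\section{Examples}\label{examples}

Every closed oriented hyperbolic manifold of odd dimension $2n+1\ge3$ has a class
with $\eta_\cg(M)\ne0$. To see this, regard $\Gamma$ as a lattice in
$G=SO_0(2n+1,1)$. An isometry of the form (\ref{coords}) has eigenvalues
$e^{\pm l}$ and $e^{\pm i\theta_j}$, so the polynomial $\det(\gamma^2-I)$ is not
identically zero on $G$. By Borel's density theorem \cite{Borel}, a polynomial in
the matrix entries that vanishes on $\Gamma$ vanishes on $G$. Hence some
$g\in\Gamma$ has no eigenvalue $\pm1$. For this $g$ every $\sin\theta_j$ is nonzero,
and so is (\ref{eta}).

For even $n$ this value is purely imaginary. The vanishing asserted in
\cite[Proposition 11]{Lott} for even $n$ therefore holds for the real part of
$\eta_\cg(M)$, but not for $\eta_\cg(M)$ itself.

\begin{remark}
The same phenomenon occurs on the circle, where (\ref{D}) is $-i\,d/du$. For the
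class that winds $k>0$ times, the eta invariant is $i/(\pi k)$. This is the value
of (\ref{eta}) at $n=0$. It also agrees with Lott's formula for mapping tori
\cite[Proposition 12]{Lott}, taking the fiber to be a point.
\end{remark}

\end{document}
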